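\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\underline{i}}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf A Short Proof that Rouquier Complexes are Functorial over Braid Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the theorem of B. Elias and D. Krasner that Rouquier complexes are
functorial over braid cobordisms, including births and deaths of crossings, over
a field or over $\Z$. One matrix entry of a chain map defines the functor and
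verifies all fourteen movie moves at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Soergel bimodules \cite{Soe} categorify the Hecke algebra. Rouquier \cite{Rou}
attached a complex of these bimodules to each braid word, and showed that its
homotopy type depends only on the braid. Khovanov \cite{K} then recovered
HOMFLY-PT link homology from these complexes. Their terms lie in the category
$\SC_2$ of sums of shifted Bott--Samelson bimodules over a polynomial ring $R$.

Braids are the objects of a category whose morphisms are braid cobordisms. Carter
and Saito \cite{CS} describe the cobordisms as movies, modulo locality and
fourteen families of movie moves. Khovanov and Thomas \cite{KT} assigned chain
maps to movies so that the moves hold up to sign. Elias and Krasner \cite{EKr}
removed the signs. They wrote a chain map for every movie generator in the
graphical calculus of \cite{EKh}, and went through the fourteen families in turn,
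shortening some of the checks by the method of \cite{CMW}.

The proof given here needs no formulas for these maps and treats no movie move
separately. The bimodule $R$ occurs exactly once in a Rouquier complex, so a chain
map between two Rouquier complexes has a component $R\to R$. This is a scalar,
which we call the \emph{coefficient} of the map.

\begin{theorem}[Elias--Krasner]\label{main}
There is a unique functor $F$ from combinatorial braid cobordisms to the homotopy
category of complexes in $\SC_2$ which sends each braid word to its Rouquier
complex, and each movie generator that does not lower the writhe to a map with
coefficient $1$. This functor is monoidal. It sends a movie to zero if and only if
some generator in the movie lowers the writhe.
\end{theorem}

The coefficient is multiplicative, so the two sides of a movie move have the same
coefficient. Since Rouquier complexes are invertible, we may cancel the common
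crossings of the first and last frames. At most one crossing is left, and then a
chain map consists of nothing but its coefficient.

The closest earlier work concerns movies without births or deaths. Rouquier
\cite{Rou} obtained a transitive system of homotopy equivalences between the
complexes of a given braid by passing to the derived category. Elias \cite{E}
observed that these equivalences are the ones with coefficient $1$, using the
quotient of the Hecke category which kills the generating objects, and remarked
that this could be made into a new proof of Rouquier's result. Bodish, Elias and
Rose argue similarly for Rickard complexes \cite[Proposition 9.22]{BER}. The
normalization we use is therefore due to Elias. The use of invertibility to
compute Hom spaces is also standard \cite{Rou,KT,CMW}. Our contribution is to apply
the same coefficient to births and deaths, so that one lemma gives the whole
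theorem, and to carry this out by elementary means over any integral domain.

For bimodules the proof is self-contained: it includes the braid relations, and
uses neither Soergel's Hom formula nor the graphical calculus. The same proof
applies to the graphically defined category. There we quote the known description
of two Hom spaces, which is also taken as input in \cite{EKr}.

Section \ref{sec-con} recalls bimodules, movies and Rouquier complexes, with
proofs of the facts we use. Section \ref{sec-def} defines the functor and Section
\ref{sec-mm} checks the movie moves. A reader who knows the background can turn to
these two sections after reading Lemma \ref{facts}(e). Section \ref{sec-add}
compares $F$ with the maps of \cite{EKr} and treats the graphical category over
$\Z$.

\section{Constructions}\label{sec-con}

\subsection{Soergel Bimodules}

Let $\Bbbk$ be an integral domain, for instance $\Z$ or a field, and let
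$R=\Bbbk[x_1,\dots,x_{n+1}]$ with the variables in degree $2$. When $\Bbbk$ has
characteristic $\ne2$, we also allow $R$ to be the quotient of this ring by
$x_1+\dots+x_{n+1}$, which is the coordinate ring of the geometric representation.
For $1\le i\le n$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $R^i$ be its
ring of invariants. Put $\alpha_i=x_i-x_{i+1}$ and
$\partial_if=(f-s_if)/\alpha_i$. The map $\partial_i\colon R\to R^i$ is
$R^i$-linear, and
\begin{equation}\label{basic}
R=R^i\oplus R^ix_i,\qquad \partial_i(x_if)=f+x_{i+1}\partial_if .
\end{equation}
We call $i,j$ \emph{adjacent} if $|i-j|=1$ and \emph{distant} if $|i-j|\ge2$.

Let $\{a\}$ raise degrees by $a$, and put $B_i=R\ot_{R^i}R\{-1\}$. We write tensor
products over $R$ by juxtaposition. For a sequence $\ii=i_1\dots i_d$, the bimodule
$B_{\ii}=B_{i_1}\cdots B_{i_d}$ is free of rank $2^d$ as a left $R$-module, and
$B_\emptyset=R$. The objects of $\SC_2$ are the finite direct sums of the
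$B_{\ii}\{a\}$, and its morphisms are the bimodule maps of degree $0$. Kernels of
split surjections are taken in its idempotent completion $\SC$.

We use four standard bimodule maps, the first two of degree $1$ and the last two
of degree $-1$:
\begin{align*}
m_i&\colon B_i\to R, & f\ot g&\mapsto fg,\\
u_i&\colon R\to B_i, & 1&\mapsto x_i\ot1-1\ot x_{i+1},\\
\Delta_i&\colon B_i\to B_iB_i, & f\ot g&\mapsto f\ot1\ot g,\\
\mu_i&\colon B_iB_i\to B_i, & f\ot g\ot h&\mapsto f\partial_i(g)\ot h.
\end{align*}
For adjacent $i,j$, define maps of degree $0$ by
\[
p_{ij}=\mu_i(1\ot m_j\ot1)\colon B_iB_jB_i\to B_i,\qquad
q_{ij}=-(1\ot u_j\ot1)\Delta_i\colon B_i\to B_iB_jB_i .
\]
The following well-known facts are all that we need about $\SC_2$.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] We have
$(m_i\ot1)\Delta_i=(1\ot m_i)\Delta_i=\mu_i(u_i\ot1)=\mu_i(1\ot u_i)=1$, and the
following sequence is split exact:
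\[
0\to B_i\{-1\}\xrightarrow{\Delta_i}B_iB_i\xrightarrow{\mu_i}B_i\{1\}\to0 .
\]
\item[(b)] For distant $i,j$ there is an isomorphism $\tau\colon B_iB_j\to B_jB_i$
with $(1\ot m_i)\tau=m_i\ot1$ and $(m_j\ot1)\tau=1\ot m_j$.
\item[(c)] For adjacent $i,j$ we have $p_{ij}q_{ij}=1$, and there is an isomorphism
$\psi\colon\ker p_{ij}\to\ker p_{ji}$ with
$(1\ot1\ot m_j)\psi=m_i\ot1\ot1$ on $\ker p_{ij}$.
\item[(d)] The $\Bbbk$-modules $\Hom(R,R)$ and $\Hom(B_i\{1\},R)$ are free of rank
one, with bases $1$ and $m_i$.
\item[(e)] If $\ii$ is nonempty, every composite $R\to B_{\ii}\{a\}\to R$ in
$\SC_2$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identities are checked on $1\ot1$. Up to shifts, the sequence is obtained
by tensoring the split exact sequence $0\to R^i\to R\xrightarrow{\partial_i}R^i\to0$
with $R$ on both sides.

For (b) and (c), put $C=R\ot_{R^i\cap R^j}R$. As a left $R$-module, $C$ has $4$
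generators if $i,j$ are distant and $6$ if they are adjacent, since this is true of
$R$ over the invariants of $S_2\times S_2$ and $S_3$. Recall that a surjection from
a module with $r$ generators onto a free module of rank $r$ is bijective.

(b) By \eqref{basic}, and because $x_i\in R^j$, the bimodule $B_iB_j$ is generated
by $1\ot1\ot1$. So the map $C\to B_iB_j$, $f\ot g\mapsto f\ot1\ot g$, is surjective,
hence bijective. The same holds for $B_jB_i$. This gives $\tau$, and the identities
hold on $1\ot1\ot1$.

(c) Let $(x,y,z)$ be $(x_i,x_{i+1},x_{i+2})$ if $j=i+1$, and
$(-x_{i+1},-x_i,-x_{i-1})$ if $j=i-1$. In both cases $s_i$ exchanges $x,y$ and $s_j$
exchanges $y,z$, while $\alpha_i=x-y$ and $u_j(1)=y\ot1-1\ot z$. Thus
$p_{ij}q_{ij}=-\partial_i(y-z)=1$.

Since $R=R^i\oplus R^ix$, the bimodule $B_iB_jB_i$ is generated by the elements
$1\ot x^a\ot x^b\ot1=1\ot x^{a+b}\ot1\ot1$, and therefore by
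$e=1\ot1\ot1\ot1$ and $e'=1\ot x\ot1\ot1$. Define $\iota\colon C\to B_iB_jB_i$ by
$f\ot g\mapsto feg$. As
\[
q_{ij}(1\ot1)=e'-(x+y)e+ez,
\]
the map $(\iota,q_{ij})\colon C\oplus B_i\to B_iB_jB_i$ is surjective. It is
bijective because $6+2=8$. Now $p_{ij}(e)=0$, so $\iota$ identifies $C$ with
$\ker p_{ij}$. Likewise $C$ is identified with $\ker p_{ji}$. This gives $\psi$, and
both sides of the required identity send $e$ to $1\ot1\ot1$.

(d) The bimodules $R$ and $B_i\{1\}$ are each generated by one element of degree
$0$, and the degree $0$ part of $R$ is $\Bbbk$.

(e) Let $i$ be the first index of $\ii$. Applying $\partial_i$ to the leftmost
factor of $R\ot_{R^i}R\ot\cdots$ defines an operator $\partial$ on $B_{\ii}\{a\}$
which commutes with the right action of $R$. Let $b$ be the image of $1$ under the
first map, and let $g$ be the second map. Applying $\partial$ to $x_ib=bx_i$ and
using \eqref{basic}, we get
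\[
b=(\partial b)x_i-x_{i+1}(\partial b).
\]
Hence $g(b)=\alpha_i\,g(\partial b)$. This is zero, since $g(\partial b)\in R$ has
degree $-2$.
\end{proof}

\subsection{Braids and Movies}\label{sub-movies}

We recall the category of combinatorial braid cobordisms on $n+1$ strands; see
\cite{CS}, \cite[\S3.1]{KT} or \cite[\S2.4]{EKr}. Its objects are the words in the
overcrossings $O_i$ and the undercrossings $U_i=O_i^{-1}$, for $1\le i\le n$. The
\emph{writhe} of a word is the number of overcrossings minus the number of
undercrossings. A \emph{movie} is a finite sequence of \emph{movie generators},
which are of two types.
\begin{enumerate}
\item[I.] A Reidemeister 2 move, a Reidemeister 3 move, or an exchange of distant
crossings. These preserve the element of the braid group, and hence the writhe.
\item[II.] The insertion (birth) or deletion (death) of one letter. We call the
birth of $O_i$ and the death of $U_i$ \emph{positive}; they raise the writhe by
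one. The other two are \emph{negative}; they lower it by one.
\end{enumerate}
Morphisms are movies modulo two kinds of relations. The \emph{locality moves} say
that generators acting on disjoint parts of a word commute. The \emph{movie moves}
come in fourteen families, each with several variants. Moves 1--10 involve only
type I generators, and moves 11--14 have one type II generator on each side. We
use only the following consequence.
\begin{quote}
\emph{A movie move equates two movies with the same source and the same target,
each of which contains at most one generator of type II.}
\end{quote}

\subsection{Rouquier Complexes}

Let $\K$ be the homotopy category of bounded complexes in $\SC_2$. Put
\[
F_i=F(O_i)=\bigl(B_i\{1\}\xrightarrow{m_i}R\bigr),\qquad
F_i'=F(U_i)=\bigl(R\xrightarrow{u_i}B_i\{-1\}\bigr),
\]
with $R$ in homological degree $0$. The \emph{Rouquier complex} $F(P)$ of a word
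$P$ is the tensor product of the complexes of its letters.

The next result is Rouquier's \cite{Rou}. We prove it in order to have it over
$\Bbbk$, and from Lemma \ref{facts} alone. For the last relation we slide $B_i$ past
two crossings and take cones, a familiar device; compare \cite{BN} and
\cite[Remark 6.4]{SW}.

\begin{prop}\label{braid}
In $\K$ we have $F_iF_i'\cong R\cong F_i'F_i$, as well as $F_iF_j\cong F_jF_i$ for
distant $i,j$ and $F_iF_jF_i\cong F_jF_iF_j$ for adjacent $i,j$. Hence tensoring
with $F(P)$ on either side is an autoequivalence of $\K$, and $F(P)\cong F(Q)$
whenever $P$ and $Q$ are equal in the braid group.
\end{prop}

\begin{proof}
By Lemma \ref{facts}(a), placing $\mu_i$ in homological degree $-1$ gives termwise
split surjections
\begin{equation}\label{absorb}
F_iB_i\to B_i\{2\}[1],\qquad B_iF_i\to B_i\{2\}[1],
\end{equation}
each with contractible kernel $B_i\xrightarrow{1}B_i$. So both are homotopy
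equivalences.

\emph{Inverses.} The complex $F_iF_i'[1]$ is the cone of
$1\ot u_i\colon F_i\to F_iB_i\{-1\}$. Composing this map with \eqref{absorb} gives
the projection $F_i\to B_i\{1\}[1]$, whose cone is equivalent to $R[1]$. The mirror
argument applies to $F_i'F_i$.

\emph{Distant indices.} The map which is $-\tau$ on $B_iB_j$, and the identity on
$B_i$, $B_j$ and $R$, is an isomorphism of complexes by Lemma \ref{facts}(b).

\emph{Adjacent indices.} Put $G=F_iF_j$. Then $GB_i$ is the cone of
$1\ot m_j\ot1\colon F_iB_jB_i\{1\}\to F_iB_i$, and $B_jG$ is the cone of
$1\ot m_i\ot1\colon B_jB_iF_j\{1\}\to B_jF_j$. Compose these two maps with
\eqref{absorb}. After absorbing signs into the summands, we obtain
\begin{align*}
GB_i&\cong\bigl(B_iB_jB_i\{2\}\xrightarrow{(m_i\ot1\ot1,\ p_{ij})}
B_jB_i\{1\}\oplus B_i\{2\}\bigr),\\
B_jG&\cong\bigl(B_jB_iB_j\{2\}\xrightarrow{(1\ot1\ot m_j,\ p_{ji})}
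B_jB_i\{1\}\oplus B_j\{2\}\bigr),
\end{align*}
in homological degrees $-2$ and $-1$. By Lemma \ref{facts}(c), the subcomplexes
$\ker p_{ij}\{2\}\to B_jB_i\{1\}$ and $\ker p_{ji}\{2\}\to B_jB_i\{1\}$ are termwise
split, have contractible quotients, and are isomorphic to each other. Since $\SC_2$
is full in $\SC$, we get an isomorphism $\theta\colon GB_i\to B_jG$ in $\K$.

As $G$ is invertible, Lemma \ref{facts}(d) shows that $\Hom_\K(GB_i\{1\},G)$ is free
of rank one, and that each of $1\ot m_i$ and $(m_j\ot1)\theta$ is a basis. These
two maps therefore differ by a unit of $\Bbbk$, so their cones $GF_i$ and $F_jG$ are
isomorphic.
\end{proof}

\section{Definition of the Functor}\label{sec-def}

When the tensor product $F(P)$ is expanded, one summand is $R$, unshifted and in
homological degree $0$. Every other summand is $B_{\ii}\{a\}$ for a nonempty
sequence $\ii$.

\begin{defn}
The \emph{coefficient} $\eps(f)\in\Bbbk$ of a chain map $f\colon F(P)\to F(Q)$ is
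its component in $\Hom(R,R)=\Bbbk$.
\end{defn}

\begin{lemma}\label{coeff}
The coefficient is $\Bbbk$-linear and depends only on the homotopy class. Moreover
\[
\eps(1)=1,\qquad \eps(gf)=\eps(g)\eps(f),\qquad \eps(f\ot g)=\eps(f)\eps(g).
\]
In particular, the coefficient of a homotopy equivalence is a unit.
\end{lemma}

\begin{proof}
Both $\eps(dh+hd)$ and $\eps(gf)-\eps(g)\eps(f)$ are sums of composites
$R\to B_{\ii}\{a\}\to R$ with $\ii$ nonempty. They vanish by Lemma \ref{facts}(e).
The other assertions follow directly from the definition.
\end{proof}

\begin{lemma}\label{key}
Suppose there is a movie from $P$ to $Q$ with no negative generator and at most one
positive generator. Then $\eps\colon\Hom_\K(F(P),F(Q))\to\Bbbk$ is bijective.
\end{lemma}

\begin{proof}
In the braid group we have $P=SXT$ and $Q=SYT$, where $S,T$ are words and $(X,Y)$ is
one of $(\emptyset,\emptyset)$, $(\emptyset,O_i)$, $(U_i,\emptyset)$. A chain map
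$F(X)\to F(Y)$ has one of the forms
\[
R\longrightarrow R,\qquad
R\longrightarrow\bigl(B_i\{1\}\to R\bigr),\qquad
\bigl(R\to B_i\{-1\}\bigr)\longrightarrow R .
\]
In each case its only component is a map $R\to R$, which may be chosen freely. So
$\eps$ is bijective on $\Hom_\K(F(X),F(Y))$.

By Proposition \ref{braid} there are isomorphisms $\beta\colon F(P)\to F(SXT)$ and
$\gamma\colon F(SYT)\to F(Q)$, and
\[
f\longmapsto\gamma\,(1_{F(S)}\ot f\ot1_{F(T)})\,\beta
\]
is a bijection $\Hom_\K(F(X),F(Y))\to\Hom_\K(F(P),F(Q))$. By Lemma \ref{coeff}, it
multiplies coefficients by the unit $\eps(\gamma)\eps(\beta)$.
\end{proof}

\begin{defn}\label{functor}
Let $M\colon P\to Q$ be a movie generator. If $M$ is negative, put $F(M)=0$.
Otherwise let $F(M)\colon F(P)\to F(Q)$ be the unique morphism in $\K$ with
coefficient $1$, given by Lemma \ref{key}. Extend $F$ to movies by composition.
\end{defn}

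\section{Checking the Movie Moves}\label{sec-mm}

\begin{proof}[Proof of Theorem \ref{main}]
A movie containing a negative generator is sent to zero. By Lemma \ref{coeff},
every other movie is sent to a map with coefficient $1$, which is therefore
nonzero.

Let $M,M'\colon P\to Q$ be the two sides of a movie move. Each contains at most one
generator of type II. If $Q$ has smaller writhe than $P$, then both contain a
negative generator, and $F(M)=0=F(M')$. Otherwise neither does. Then $F(M)$ and
$F(M')$ both have coefficient $1$, and they are equal by Lemma \ref{key}. Thus all
the movie moves hold, in all their variants.

For a generator $M$ and words $S,T$ we have
$F(SMT)=1_{F(S)}\ot F(M)\ot1_{F(T)}$, since either both sides are zero or both have
coefficient $1$. The locality moves now follow from the identity
$(f\ot1)(1\ot g)=(1\ot g)(f\ot1)$ in $\K$. So $F$ is a well-defined monoidal functor.

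For uniqueness, it remains to see that a negative generator can only be sent to
zero. By invertibility it suffices to consider chain maps $F_i\to R$ and
$R\to F_i'$. Such a map is a scalar $c$ with $cm_i=0$ or $cu_i=0$. In either case
$c\cdot1_{B_i}=0$ by Lemma \ref{facts}(a), so $c=0$ by Lemma \ref{facts}(d).
\end{proof}

\section{Additional Comments}\label{sec-add}

\subsection{The Explicit Chain Maps}

The chain maps drawn in \cite[\S3]{EKr} for type I generators are normalized to be
the identity from $B_\emptyset$ to $B_\emptyset$. By Lemma \ref{key}, they represent
the morphisms of Definition \ref{functor}. A negative generator must be sent to
zero, and for a positive generator the only choice is a scalar. So $F$ is the
functor of \cite{EKr}, with the nonzero births and deaths scaled to have
coefficient $1$.

The summand $B_\emptyset$ is also used in \cite{EKr} for moves 8, 9 and 10. There
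one shows, for the braids in question, that null-homotopic maps vanish on this
summand altogether. Lemma \ref{coeff} concerns only the component which returns to
$B_\emptyset$, and it holds for every pair of braids.

\subsection{The Graphical Category over $\Z$}

Elias and Krasner work with a presentation of $\SC_2$ by generators and relations,
and sketch a version over $\Z$ in \cite[\S5.2]{EKr}. Our argument used only Lemma
\ref{facts}. We now verify that lemma from the relations, so that no comparison
with bimodules is needed.

Let $\Bbbk$ again be an integral domain. Consider the graphical category with
polynomial ring $R=\Bbbk[x_1,\dots,x_{n+1}]$, as in \cite{EKh}, or
$R=\Bbbk[\alpha_1,\dots,\alpha_n]$, as in \cite[\S2.3]{EKr}. In the second case assume
that $n\ge2$ or that $2$ is invertible; Remark \ref{two} explains why. Then for each
$i$ there is a linear polynomial $\delta$ with $\partial_i\delta=1$: take $x_i$, or
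$-\alpha_j$ with $j$ adjacent to $i$, or $\alpha_i/2$. These are the categories of
\cite{EW} for two realizations of $S_{n+1}$, and the existence of $\delta$ gives the
Demazure surjectivity assumed there. We still write $R$ for the monoidal identity.

The generating morphisms are the polynomials, the dots $m_i,u_i$, the trivalent
vertices $\Delta_i,\mu_i$, the 4-valent vertices $\tau$, and the 6-valent vertices
$\psi_{ij}\colon B_iB_jB_i\to B_jB_iB_j$. The relations make $B_i$ a Frobenius algebra
with $\mu_i\Delta_i=0$ and $m_iu_i=\alpha_i$. They make $\tau$ invertible and let dots
slide through it. They also include, for $f$ linear and $i,j$ adjacent,
\begin{align}
f\ot1_{B_i}-1_{B_i}\ot s_if&=\partial_i(f)\,u_im_i,\label{force}\\
\psi_{ji}\psi_{ij}&=1-q_{ij}p_{ij},\label{idem}\\
(1\ot1\ot m_j)\psi_{ij}&=m_i\ot1\ot1+(u_j\ot1)p_{ij}.\label{dot}
\end{align}
We quote one result: \emph{the morphisms of all degrees $R\to R$, and those
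$B_i\to R$, form free $R$-modules of rank one, with bases $1$ and $m_i$}. These are
the two smallest cases of the double leaves theorem \cite[Theorem 1.1]{EW}.

\begin{prop}
Lemma \ref{facts}, and hence Theorem \ref{main}, holds in these graphical
categories.
\end{prop}

\begin{proof}
(a) The identities are the unit and counit axioms. Write
$\Delta_i\mu_i=(1\ot\mu_i)(\Delta_i\ot1)$ and apply \eqref{force}, with $f=\delta$, to
the middle one of the three strands. This gives
\[
1_{B_iB_i}=(1\ot\delta\ot1)\Delta_i\mu_i-\Delta_i\mu_i(1\ot s_i\delta\ot1).
\]
So any map killed by $\mu_i$ factors through the split injection $\Delta_i$. As
$\mu_i\Delta_i=0$ and $\mu_i$ is a split surjection, the sequence is split exact.

(b) This is part of the relations.

(c) From \eqref{force} and $\mu_i\Delta_i=0$ we get
$p_{ij}q_{ij}=-\mu_i(1\ot\alpha_j\ot1)\Delta_i=-\partial_i\alpha_j=1$. By \eqref{idem},
$\psi_{ji}\psi_{ij}$ and $\psi_{ij}\psi_{ji}$ are idempotents with images $\ker p_{ij}$
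and $\ker p_{ji}$. So $\psi_{ij}$ and $\psi_{ji}$ restrict to inverse isomorphisms
between these images. The required identity is the restriction of \eqref{dot}.

(d) This follows from the quoted result.

(e) Send the empty sequence to $\Bbbk$, each nonempty sequence to $0$, and each
polynomial to its constant term. All the relations are respected, so this defines
a $\Bbbk$-linear monoidal functor to $\Bbbk$-modules. It is injective on $\Hom(R,R)$
by (d), and it kills the composites in question.
\end{proof}

Composing with $F$ gives a functor on braid cobordisms for any additive monoidal
category which receives an additive monoidal functor from one of these categories.
In particular, one may change the base from $\Z$ to any commutative ring.

\begin{remark}\label{two}
Over $\Z$ the only case left out above is $n=1$ with $R=\Z[\alpha_1]$, and there the
theorem is false. Send $B_1$ to the Frobenius algebra $\mathbb{F}_2[t]/(t^4)$, whose
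trace is the coefficient of $t^3$, and forget gradings. Then $m_1u_1$ becomes $0$,
$\mu_1\Delta_1$ becomes multiplication by $4t^3=0$, and \eqref{force} becomes $0=0$
because $\partial_1\alpha_1=2$. So we have a monoidal functor to
$\mathbb{F}_2$-vector spaces. It sends $F_1F_1'$ to a complex of Euler characteristic
$(1-4)^2\ne1$, and hence $F_1F_1'\not\cong R$. With two strands one must therefore
enlarge the target in one of the ways listed in \cite[\S5.2]{EKr}: add a color, add
polynomials, or invert $2$. The proposition above then supplies the functor.
\end{remark}

\end{document}
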